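# On the Identity and Divisibility Problems for Special Semigroups

Claude

*Autonomous unpublished manuscript*

## Introduction

All semigroups below have an identity element, represented by the empty word $1$. We write $\langle A\mid\Omega\rangle$ for the semigroup with alphabet $A$ and defining relations $\Omega$, and $\equiv$ for letter-by-letter equality of words. A *$(k,\ell)$-semigroup* is a semigroup given as

$$\Pi=\langle A\mid r_1=1,\ \dots,\ r_k=1\rangle, \tag{1}$$

where $A$ is finite and no $r_i$ has more than $\ell$ letters. Such semigroups are also called *special*.

An element $v$ is *left divisible* by $u$ if $v\in u\Pi$, and *right divisible* by $u$ if $v\in\Pi u$. The *identity problem* asks whether two given words are equal in $\Pi$. The *divisibility problems* ask whether one is left, or right, divisible by the other.

An element $u$ is *right invertible* if $1\in u\Pi$, *left invertible* if $1\in \Pi u$, and *invertible* if it is both. Thus a prefix of an invertible word is right invertible, and a suffix is left invertible. The invertible elements form the *maximal subgroup* of $\Pi$. A $(k,\ell)$-semigroup which is a group is a *$(k,\ell)$-group*. Our hypothesis on $k$ and $\ell$ will be:

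**(H)** *Some algorithm solves the identity problem in all $(k,\ell)$-groups.*

It makes no difference whether the algorithm may depend on the group. Indeed, each generator of a $(k,\ell)$-group must occur in a defining relation, so there are finitely many such groups up to renaming of letters.

S. I. Adian [1] derived from (H) a solution of the identity problem, and a construction of the maximal subgroup, when all the $r_i$ have the same length.

G. S. Makanin [4, Chapter 1, Theorems 4, 6 and 7] removed this restriction. He derived from (H) algorithms which, for an arbitrary $(k,\ell)$-semigroup, solve the identity and divisibility problems and present the maximal subgroup as a $(k,\ell)$-group. (Chapter 2 of [4], on small cancellation groups, is independent of this theorem and is not treated here.)

L. Zhang [8] gave the shorter treatment now in use, which is summarised in [6]. He starts from a finite set of minimal invertible words, defined in terms of equality in $\Pi$ itself. The equalities between products of these words give an infinite system of overlapping rewriting rules, which he proves confluent. Finding that finite set from (1) is a separate task, for which one returns to the procedure of [4, §1.1].

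In this paper Makanin's theorem is proved in full, including the construction. Each invertible subword that we discover is replaced by a new letter, and words are compared in the free product of $A^*$ with the group on the new letters. In Section 1 a single transformation, applied at most $k\ell$ times, produces finitely many rules on this free product which have no overlaps at all. The identity problem (Section 2), the divisibility problems (Section 3) and the maximal subgroup (Section 4) then take one short lemma each. We need no theory of minimal invertible words, there are no critical pairs to resolve, and no result of the cited works is assumed.

Several ideas are borrowed. Cutting defining words along overlaps goes back to [1] and [4]. Protecting the bound $\ell$ by non-lengthening replacements, and stripping right invertible ends in Section 3, come from [4]. Normal forms in which letters alternate with invertible elements appear in [4] and in F. Otto and L. Zhang [7]. C.-F. Nyberg-Brodda [6] changes presentations in order to control invertible pieces lying inside other pieces. G. M. Bergman [2] removes overlaps and inclusions to obtain normal forms when inverses are adjoined to a free monoid. Section 1 is a completion procedure in the spirit of [3], and the induction in Lemma 2 is the usual diamond argument [5].

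## 1. Construction of a distinguished scheme

Fix the semigroup (1). We shall enlarge $A$ by a finite alphabet $X$ disjoint from it. A non-empty word over $A\cup X$ is *framed* if its first and last letters belong to $A$. In particular, a single letter of $A$ is framed.

**Definition 1.** A *scheme* for $\Pi$ consists of an alphabet $X$, words $\rho_1,\dots,\rho_k$ over $X$, and, for each $x\in X$, a framed word $p_x$ and a positive integer *weight* $|x|$. Letters of $A$ have weight $1$, and the weight $|w|$ of a word is the sum of the weights of its letters. Three properties are required.

**I.** The identity map of $A$ induces an isomorphism of $\Pi$ with
$$\langle A\cup X\mid \rho_i=1\ \ (1\le i\le k),\quad x=p_x\ \ (x\in X)\rangle .$$

**II.** The semigroup $\Gamma=\langle X\mid \rho_1=1,\dots,\rho_k=1\rangle$ is a group.

**III.** $|\rho_i|\le\ell$ for all $i$, and $|p_x|\le|x|$ for all $x$.

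The $p_x$ are the *elementary words* of the scheme. Its *size* is the total number of occurrences of $A$-letters in them.

By II and III, $\Gamma$ is a $(k,\ell)$-group. Put
$$F=\langle A\cup X\mid \rho_1=1,\dots,\rho_k=1\rangle .$$
This is the free product of $A^*$ and $\Gamma$. Inserting or deleting a $\rho_i$ affects only one block of $X$-letters, so each element of $F$ has a unique expression
$$u=g_0a_1g_1\cdots a_mg_m\qquad(m\ge0,\ a_i\in A,\ g_i\in\Gamma), \tag{2}$$
in which $g_i=1$ is allowed. Hence equality in $F$ is decidable whenever equality in $\Gamma$ is.

**Definition 2.** An *overlap* is a pair of distinct occurrences $Y,Y'$ of framed words in elementary words such that

- $Y=Y'$ in $F$;
- at least one of the two is a prefix of its elementary word;
- at least one of the two is a suffix of its elementary word.

A whole word counts as its own prefix and suffix. Occurrences in $p_x$ and $p_y$ with $x\ne y$ are always distinct. A scheme without overlaps is *distinguished*.

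**Lemma 1.** *From a scheme, and an overlap in it with the fewest $A$-letters, one can construct a scheme of smaller size.*

*Proof.* Let $Y$ lie in $p_x$ and $Y'$ in $p_y$.

We first show that the occurrences are disjoint if $x=y$. They are distinct and have equally many $A$-letters, so neither is the whole of $p_x$. Thus one, say $Y$, is a proper prefix, and the other is a proper suffix. Suppose they meet. Their common part $Z$ is framed, is a suffix of $Y$ and a prefix of $Y'$, and has fewer $A$-letters than $Y$. Since $Y=Y'$ in $F$, the uniqueness of (2) shows that $Z$ is equal in $F$ to a framed prefix of $Y$ and to a framed suffix of $Y'$. These form an overlap with fewer $A$-letters, a contradiction.

Now choose the notation so that $|Y|\le|Y'|$, and apply the following Tietze transformations to the presentation in I.

(α) Add a new letter $t$, with $p_t\equiv Y$ and $|t|=|Y|$. Replace the two occurrences $Y,Y'$ by $t$. This is legitimate because $Y=Y'$ follows from the relations $\rho_i=1$.

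(β) For each $z\in\{x,y\}$ such that $p_z$ still contains an $A$-letter, write $p_z\equiv gqh$, where $q$ is framed and $g,h$ are words over $X\cup\{t\}$. Add a new letter $z'$, with $p_{z'}\equiv q$ and $|z'|=|q|$, and change $p_z$ to $gz'h$. After this, $p_x$ and $p_y$ have no $A$-letters.

(γ) Remove the letter $x$ and the relation $x=p_x$, substituting $p_x$ for $x$ in all other relations. Then, if $y\neq x$, remove $y$ in the same way.

None of these replacements increases the weight of a word, so III holds throughout. This also justifies (γ). When $z$ is about to be removed, $p_z$ contains one of the new letters $t,z'$, and $|p_z|\le|z|$. Since weights are positive, $z$ does not occur in $p_z$. Thus I is preserved.

The remaining elementary words are all framed. The size falls in (α), where two copies of the $A$-letters of $Y$ are exchanged for one, and it does not change in (β) or (γ).

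It remains to verify II. Let $\theta$ be the total substitution made in (γ). It fixes all letters other than $x$ and $y$. The new semigroup $\Gamma'$ has defining relations $\theta(\rho_i)=1$, so $\theta$ induces a homomorphism from the group $\Gamma$ to $\Gamma'$. Therefore the image of every old letter of $X$ is invertible in $\Gamma'$. In particular, the old letters that survive are invertible.

By Definition 2, one of the invertible words $\theta(x),\theta(y)$ begins with $t$, and one of them ends with $t$. So $t$ is invertible. Finally, in
$$\theta(z)\equiv\theta(g)\,z'\,\theta(h)$$
the words $\theta(z)$, $\theta(g)$ and $\theta(h)$ are now known to be invertible, and hence so is $z'$. Thus every generator of $\Gamma'$ is invertible. ∎

**Theorem 1.** *Every $(k,\ell)$-semigroup has a distinguished scheme. Under* (H), *such a scheme can be computed from the presentation* (1).

*Proof.* For each non-empty $r_i$ take a letter $x_i$ of weight $|r_i|$, and put $p_{x_i}\equiv r_i$ and $\rho_i\equiv x_i$. If $r_i$ is empty, let $\rho_i$ be empty. This is a scheme of size at most $k\ell$, with trivial group. After at most $k\ell$ applications of Lemma 1 no overlap remains.

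At each stage $\Gamma$ is a $(k,\ell)$-group. So under (H) we can list the overlaps by comparing in $F$ the finitely many framed subwords of the elementary words. ∎

**Example.** Let $\Pi=\langle a,b,c,d\mid b^2=1,\ ab^3cdabc=1\rangle$. The overlap of $bb$ with itself gives $p_t\equiv b$ and $\rho_1\equiv t^2$. Up to renaming, the next steps turn the other elementary word into $at^3c\,d\,atc$. This word overlaps itself, because $at^3c=atc$ in $F$. One more step gives the distinguished scheme
$$p_t\equiv b,\qquad p_s\equiv atc,\qquad p_e\equiv d,\qquad \Gamma=\langle t,s,e\mid t^2=1,\ ses=1\rangle .$$

## 2. The identity problem

From now on we fix a distinguished scheme for $\Pi$. By I, $\Pi$ is the quotient of $F$ by the relations $p_x=x$.

**Definition 3.** The *segments* of the element (2) of $F$ are the elements
$$u[i,j]=a_ig_ia_{i+1}\cdots g_{j-1}a_j\qquad(1\le i\le j\le m).$$
A *reduction* replaces a segment equal to $p_x$ in $F$ by $x$. An element admitting no reduction is *irreducible*.

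Since $p_x$ is framed, the reductions are exactly the passages $vp_xw\to vxw$ with $v,w\in F$. Each of them lowers $m$.

**Lemma 2.** *Every $u\in F$ reduces to exactly one irreducible element $\bar u$. Moreover, $u=v$ in $\Pi$ if and only if $\bar u=\bar v$ in $F$.*

*Proof.* Consider two different reductions of $u$, at $u[i,j]=p_x$ and at $u[i',j']=p_y$. Suppose the intervals $[i,j]$ and $[i',j']$ meet. Their intersection determines framed occurrences in $p_x$ and $p_y$ which are equal in $F$. The intersection starts at $i$ or $i'$, so one occurrence is a prefix. It ends at $j$ or $j'$, so one is a suffix. The occurrences are distinct, since $x=y$ forces $i\ne i'$. They therefore form an overlap, which is impossible.

So the intervals are disjoint, say $u=w_0\,p_x\,w_1\,p_y\,w_2$. The results of the two reductions then both reduce to $w_0\,x\,w_1\,y\,w_2$. By induction on $m$, they lead to one and the same irreducible element. This proves the first assertion.

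It follows that $\overline{vp_xw}=\overline{vxw}$ for all $v,w\in F$. Hence elements equal in $\Pi$ have the same irreducible form. The converse holds because $u=\bar u$ in $\Pi$. ∎

**Theorem 2.** *Under* (H), *one algorithm solves the identity problem in all $(k,\ell)$-semigroups.*

*Proof.* Compute a distinguished scheme by Theorem 1. Equality in $F$ is decidable, so we can reduce the two given words until they are irreducible and compare the results. By Lemma 2 this decides their equality in $\Pi$. ∎

## 3. The divisibility problems

**Definition 4.** An element of $F$ is a *head* if it equals a framed prefix of an elementary word, and a *tail* if it equals a framed suffix of one.

The *stem* of an irreducible element (2) is found as follows. Start with $j=m$. As long as some segment $u[i,j]$ is a head, take the least such $i$ and replace $j$ by $i-1$. For the final value of $j$, the stem is
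$$s=g_0a_1\cdots g_{j-1}a_j,$$
with $s=1$ if $j=0$.

Each $p_x$ is invertible in $\Pi$, being equal there to $x$. So heads are right invertible in $\Pi$.

**Lemma 3.** *Let $u,v\in F$ be irreducible, and let $s$ be the stem of $u$. Then $v$ is left divisible by $u$ in $\Pi$ if and only if $v\in sF$.*

*Proof.* We have $u=sc$, where $c$ is a product of heads and elements of $\Gamma$. Since $c$ is right invertible in $\Pi$, we get $u\Pi=s\Pi$. This proves sufficiency.

Conversely, let $v=sw$ in $\Pi$, where we may take $w$ irreducible. The stem $s$ is also irreducible. So a segment of $sw$ equal to an elementary word would have to start in $s$ and finish in $w$. Its part $u[i,j]$ lying in $s$ would be a head, contrary to the definition of the stem. Hence $sw$ is irreducible, and $v=sw$ in $F$ by Lemma 2. ∎

Definitions 1–3 are left–right symmetric. So the mirror image of Lemma 3, with tails in place of heads, holds for right divisibility.

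**Theorem 3.** *Under* (H), *one algorithm solves the left and right divisibility problems in all $(k,\ell)$-semigroups.*

*Proof.* Compute a distinguished scheme, the irreducible forms $u,v$ of the given words, and the stem $s$ of $u$. Then check whether the expression (2) for $v$ begins with $s$. All this needs only finitely many comparisons in $F$, and by Lemma 3 it decides left divisibility. Right divisibility is symmetric. ∎

## 4. The maximal subgroup

**Lemma 4.** *The natural map $\Gamma\to\Pi$ is an isomorphism onto the maximal subgroup of $\Pi$.*

*Proof.* The elements of $\Gamma$ are irreducible, so the map is injective by Lemma 2. Its image consists of invertible elements. It remains to show that an irreducible element (2) with $m\ge1$ cannot be invertible in $\Pi$.

Suppose that such an element $u$ is invertible. By Lemma 3 with $v=1$, the stem of $u$ is $1$. Hence each of $a_1,\dots,a_m$ lies in a segment which is a head. By symmetry, each also lies in a segment which is a tail. Choose a tail $u[1,e]$, and then a head $u[i,j]$ with $i\le e\le j$.

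The segment $u[i,e]$ is then both a head and a tail. That is, it equals in $F$ a framed prefix of some $p_x$ and a framed suffix of some $p_y$. As there are no overlaps, these are the same occurrence, which is therefore the whole of $p_x$. So $u$ admits a reduction, a contradiction. ∎

**Theorem 4.** *The maximal subgroup of a $(k,\ell)$-semigroup is isomorphic to a $(k,\ell)$-group. Under* (H), *such a group can be computed from the presentation* (1).

*Proof.* By Lemma 4, we may take the group $\Gamma$ of the scheme supplied by Theorem 1. ∎

**Remark.** A distinguished scheme exists whether or not (H) holds. Once it is fixed, the algorithms of Theorems 2 and 3 consult only its group $\Gamma$. Moreover, a word of length $n$ undergoes at most $n$ reductions, none of which lengthens it. Hence, for each finitely presented special semigroup, the identity and divisibility problems are solvable in polynomial time with an oracle for the identity problem of its own maximal subgroup.
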